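\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\DeclareMathOperator{\inte}{int}
\newcommand{\B}{\mathcal{B}}

\begin{document}

\title{A short proof of cell decomposition over definable uniform structures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A definable uniform structure on $M$ is \emph{visceral} if its balls are infinite and every infinite definable subset of $M$ contains a ball. Dolich and Goodrick proved that, in a visceral theory with definable finite choice, the domain of a definable function splits into finitely many cells on which the function is continuous.

We give a short proof of this theorem. It rests on one lemma, which compares separate and joint continuity along a line and is proved by pigeonholing in one variable. No dimension theory and no separation axiom is used. The same lemma yields generic continuity, the invariance of topological dimension when there are no space-filling functions, and Johnson's cell decomposition without finite choice.
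\end{abstract}

\maketitle

\section{Introduction}

In \textbf{o-minimal} and \textbf{P-minimal} fields, a hypothesis on the definable subsets of the line controls the topology of definable sets in any number of variables. Dolich and Goodrick \cite{DG} showed that much of this control survives under a far weaker hypothesis, \emph{viscerality}: the topology comes from a definable uniform structure, and a definable subset of the line has interior exactly when it is infinite.

The purpose of this note is to give a simpler proof of their main theorem, which is the second item below. The other two principal results of \cite{DG} then take a few lines each.

\begin{enumerate}
\item A definable function on an open set is continuous on a dense open subset (Corollary~\ref{generic}).
\item Given definable finite choice, the domain of a definable function can be partitioned into finitely many cells on which the function is continuous (Theorem~\ref{cells}).
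\item If moreover there are no space-filling functions, then definable bijections preserve topological dimension (Theorem~\ref{dimension}).
\end{enumerate}

\subsection{Summary of the argument}

Section 2 fixes notation. Section 3 begins with the one substantial step, Lemma~\ref{line}: for a definable function $f(\overline{x},y)$ and a \emph{fixed} $\overline{a}$, continuity of $f(-,b)$ at $\overline{a}$ implies continuity of $f$ at $(\overline{a},b)$, for all but finitely many $b$. Because $\overline{a}$ is fixed, every set which has to be shrunk in the proof lies in the line, where having interior just means being infinite. We state the lemma for partial functions, so that it treats interiors and continuity at once.

Applying the lemma to each variable in turn splits the domain of $f$ into an open set on which $f$ is continuous and finitely many sets which project finite-to-one to a coordinate hyperplane (Proposition~\ref{split}). Cell decomposition follows by a single induction on the number of variables. Section 4, which is not needed for (1)--(3), shows how to do without finite choice.

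\subsection{Comparison with earlier proofs}

The proof in \cite{DG} first establishes continuity in one variable. It continues with a simultaneous induction on functions into definable sorts, using arrays indexed by $\omega_1\times\dots\times\omega_n$, and then proves that the definable sets with empty interior form an ideal. Continuity in several variables comes next, and cell decomposition requires a second simultaneous induction.

Johnson \cite{J} removed the hypothesis of finite choice for Hausdorff topologies. He shows that a definable set has interior if and only if it contains arbitrarily large grids, obtains the ideal property from indiscernible sequences, and builds a dimension theory, which he then applies to continuity and cell decomposition. Castle and Hasson \cite{CH} derive generic continuity from an ``independent neighborhood property,'' whose formulation rests on that dimension theory. The proof of Theorem~\ref{cells} below uses no grids, no ideal property and no dimension, and it has no separate case for functions of one variable.

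The closest antecedent of our argument is the work of Simon and Walsberg \cite{SW} on the dp-minimal case. The device of fixing all coordinates but one and pigeonholing on entourages appears in the proof of their Lemma~2.2, where it is combined with a dimension count to produce an interior point. Our Lemma~\ref{pigeon}(1) is the unary case of their Lemma~3.5, and for $k=0$ our proof of Lemma~\ref{line} is essentially the unary case of their Proposition~3.7. For continuity in several variables, however, they shrink open subsets of $M^n$ with the help of dp-rank. What we add is the observation that this too can be done along a single line, and that the resulting finiteness statement makes the dimension theory unnecessary. Lemma~\ref{line} is also a definable counterpart of classical theorems on separate and joint continuity, which go back to Baire \cite{B} (see also \cite{CT}), with ``finite'' in the role of ``meager.''

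\section{Visceral Uniform Structures}

We recall the setting of \cite{DG}. ``Definable'' allows parameters. A \emph{definable uniform structure} on $\mathfrak{M}=(M,\dots)$ is a nonempty definable family $\B$ of reflexive, symmetric relations on $M$ such that:
\begin{itemize}
\item for all $E_1,E_2\in\B$ there is $D\in\B$ with $D\subseteq E_1\cap E_2$; and
\item for all $E\in\B$ there is $D\in\B$ with $D\circ D\subseteq E$.
\end{itemize}
(Symmetry is no restriction, as $E$ can be replaced by $E\cap E^{-1}$.)

Tuples $\overline{u},\overline{v}\in M^n$ are \emph{$E$-close} if $(u_i,v_i)\in E$ for all $i$. The \emph{ball} $E[\overline{u}]$ is the set of tuples $E$-close to $\overline{u}$. We give $M$ the uniform topology and $M^n$ the product topology, so the balls $E[\overline{u}]$ form a base of neighborhoods of $\overline{u}$. This topology need not be Hausdorff. The space $M^0$ is a single point.

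\begin{definition}
$\B$ is \emph{visceral} if every ball in $M$ is infinite and every infinite definable subset of $M$ has nonempty interior.
\end{definition}

\textbf{For the rest of the paper, $\mathfrak{M}$ is $\omega$-saturated and $\B$ is a visceral definable uniform structure on it.} A complete theory is called visceral when it has such a model. We need only one consequence of saturation:
\begin{equation}\tag{$*$}
\textit{In a definable family of finite sets, the cardinalities are bounded.}
\end{equation}

\section{Continuity, Cell Decomposition and Dimension}

We start with two pigeonhole principles.

\begin{lem}\label{pigeon}
\leavevmode
\begin{enumerate}
\item Let $(Y_E)_{E\in\B}$ be a definable family of subsets of $M$ which grow as $E$ shrinks: $Y_E\subseteq Y_D$ whenever $D\subseteq E$. If their union is infinite, then some $Y_E$ is infinite.
\item Let $Y$ be an infinite definable set, $g:Y\to M^m$ a definable function, and $E\in\B$. Then there is an infinite definable $Z\subseteq Y$ on which any two values of $g$ are $E$-close.
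\end{enumerate}
\end{lem}

\begin{proof}
(1) Each finite subset of the union lies in a single $Y_E$, so $(*)$ applies.

(2) Treating the coordinates of $g$ one after another, we may assume $m=1$. If $g[Y]$ is finite, let $Z$ be an infinite fiber. Otherwise $g[Y]$ contains a ball $D[c]$, and we may take $D\circ D\subseteq E$. Since $D[c]$ is infinite, $Z=g^{-1}[D[c]]$ works.
\end{proof}

\begin{definition}
Let $f:X\to M^m$, where $X\subseteq M^n$. A point of $X$ is \emph{regular} for $f$ if it lies in $\inte(X)$ and $f$ is continuous there.
\end{definition}

When $n=0$, any point of $X$ is regular. We write $f(-,\overline{b})$ for the function $\overline{x}\mapsto f(\overline{x},\overline{b})$, with domain $\{\overline{x}:(\overline{x},\overline{b})\in X\}$. Here is the main lemma.

\begin{lem}\label{line}
Let $f:X\to M^m$ be definable, where $X\subseteq M^{k+1}$ and $k\geq0$, and fix $\overline{a}\in M^k$. There are only finitely many $b\in M$ such that $\overline{a}$ is regular for $f(-,b)$ but $(\overline{a},b)$ is not regular for $f$.
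\end{lem}

\begin{proof}
Suppose that the definable set $Y$ of all such $b$ is infinite. Note that $\{\overline{a}\}\times Y\subseteq X$. We shrink $Y$ three times.

For $E\in\B$, let $Y_E$ be the set of $b\in Y$ such that $(\overline{a},b)$ has no neighborhood $V\subseteq X$ on which all values of $f$ are $E$-close to $f(\overline{a},b)$. These sets grow as $E$ shrinks, and they cover $Y$ because the points $(\overline{a},b)$ are not regular. By Lemma~\ref{pigeon}(1), fix $E$ with $Y_E$ infinite. Choose $E'\in\B$ with $E'\circ E'\subseteq E$.

For $D\in\B$, let $Z_D$ be the set of $y\in Y_E$ such that, for every $\overline{x}\in D[\overline{a}]$, the value $f(\overline{x},y)$ is defined and $E'$-close to $f(\overline{a},y)$. These sets grow as $D$ shrinks, and they cover $Y_E$ because $\overline{a}$ is regular for each $f(-,y)$. By Lemma~\ref{pigeon}(1), fix $D$ with $Z_D$ infinite.

By Lemma~\ref{pigeon}(2), there is an infinite definable $Z\subseteq Z_D$ on which any two values of $y\mapsto f(\overline{a},y)$ are $E'$-close.

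Now take $b\in\inte(Z)$. Then $V=D[\overline{a}]\times Z$ is a neighborhood of $(\overline{a},b)$ contained in $X$. For $(\overline{x},y)\in V$, the value $f(\overline{x},y)$ is $E'$-close to $f(\overline{a},y)$, which is $E'$-close to $f(\overline{a},b)$. So all values of $f$ on $V$ are $E$-close to $f(\overline{a},b)$, contradicting $b\in Y_E$.
\end{proof}

Let $\pi_k:M^n\to M^{n-1}$ be the projection which omits the $k$th coordinate. Call $Z\subseteq M^n$ \emph{thin} if some $\pi_k$ is finite-to-one on $Z$.

\begin{prop}\label{split}
Let $f:X\to M^m$ be definable, where $X\subseteq M^n$. Then $X$ is the disjoint union of an open set $U$ on which $f$ is continuous and $2n$ thin sets. These sets, which may be empty, are definable over any parameters that define $f$ and $\B$.
\end{prop}

\begin{proof}
For $0\leq k\leq n$, put
\[
X_k=\{\overline{a}\in X : (a_1,\dots,a_k)\text{ is regular for } f(-,a_{k+1},\dots,a_n)\}.
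\]
Then $X=X_0\supseteq X_1\supseteq\dots\supseteq X_n$, and $X_n$ is the set of regular points of $f$. Lemma~\ref{line}, applied to $f(-,a_{k+1},\dots,a_n)$ and $(a_1,\dots,a_{k-1})$, says that $\pi_k$ is finite-to-one on $X_{k-1}\setminus X_k$. So the points of $X$ which are not regular for $f$ form $n$ disjoint thin sets.

Apply the same conclusion to the constant map $X_n\to M^0$, whose set of regular points is $U:=\inte(X_n)$. This splits $X_n\setminus U$ into $n$ more thin sets.
\end{proof}

The following notions are those of \cite{DG}.

\begin{definition}
A nonempty definable set $C\subseteq M^n$ is a \emph{cell} if some coordinate projection $M^n\to M^d$, with $0\leq d\leq n$, maps $C$ homeomorphically onto an open set.
\end{definition}

\begin{definition}
\emph{Definable finite choice} (DFC) holds if every definable surjection with finite fibers has a definable section. It holds \emph{over $A$} if the section can be taken $A$-definable whenever the surjection is.
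\end{definition}

We can now prove the main theorem, \cite[Theorem~3.23]{DG}. Its two assertions, for sets and for functions, are the cases $m=0$ and $m=1$ below.

\begin{thm}\label{cells}
Assume DFC, and let $f:X\to M^m$ be definable, where $X\subseteq M^n$. Then $X$ has a partition into finitely many cells such that the restriction of $f$ to each is continuous. If $f$ and $\B$ are $A$-definable and DFC holds over $A$, then the cells can be taken $A$-definable.
\end{thm}

\begin{proof}
We use induction on $n$, for all $m$ at once. The case $n=0$ is trivial. For $n\geq 1$, the open set in Proposition~\ref{split} is empty or a cell, so we may assume that some $\pi=\pi_k$ is finite-to-one on $X$. Choose a definable section of $\pi:X\to\pi[X]$, remove its image from $X$, and repeat. By $(*)$, this exhausts $X$ in finitely many steps. So we may assume that $\pi:X\to\pi[X]$ is a bijection, with inverse $s$.

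Apply the induction hypothesis to $(s,f\circ s):\pi[X]\to M^{n+m}$, and let $C$ be one of the resulting cells. Since $s$ is continuous on $C$, the projection $\pi$ maps $s[C]$ homeomorphically onto $C$. Composing $\pi$ with a projection which witnesses that $C$ is a cell shows that $s[C]$ is a cell. On $s[C]$, the function $f=(f\circ s)\circ\pi$ is continuous. The sets $s[C]$ form the required partition.

The only parameters used are those of $f$, of $\B$, and of the sections.
\end{proof}

\begin{remark}
The provisos on $\B$ and DFC in the last sentence of Theorem~\ref{cells} are tacit in \cite{DG}, where interiors and finite choices are taken without adding parameters. Both are needed. A finite cell is a point, so the existence of $A$-definable decompositions for all $A$ forces $\mathrm{acl}=\mathrm{dcl}$, and by compactness this is DFC over every $A$. As for $\B$, take a divisible ordered Abelian group and transport its usual uniform structure along the transposition of $c$ and $-c$, for some $c\neq0$. The set of positive elements is then not a cell, and it has no proper nonempty $\emptyset$-definable subset.
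\end{remark}

Propositions~3.12 and~3.17 and Theorem~3.19 of \cite{DG} were not needed above. They now follow from Proposition~\ref{split}, without DFC.

\begin{cor}\label{generic}
Let $n\geq 1$.
\begin{enumerate}
\item A definable function $f:X\to M^m$ on an open set $X\subseteq M^n$ is continuous on a dense open definable subset of $X$, which is cofinite in $X$ if $n=1$.
\item A finite union of definable subsets of $M^n$ with empty interior has empty interior.
\end{enumerate}
\end{cor}

\begin{proof}
For every $r$, a ball in $M^n$ contains a product of $n$ sets of size $r$. By $(*)$, a given definable thin set contains only $O(r^{n-1})$ of these $r^n$ points. Hence a finite union of definable thin sets has empty interior. Now (1) follows from Proposition~\ref{split}, since thin subsets of $M$ are finite. So does (2), since by that proposition a definable set with empty interior is a finite union of definable thin sets.
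\end{proof}

\subsection{Invariance of dimension}

For a nonempty definable set $X\subseteq M^n$, let $\dim(X)$ be the largest $d$ such that some coordinate projection of $X$ to $M^d$ has nonempty interior. A \emph{space-filling function} is a definable map from a subset of $M^k$ to $M^d$, with $k<d$, whose image has nonempty interior. The next result contains \cite[Theorem~3.33]{DG}.

\begin{thm}\label{dimension}
Assume DFC and that there are no space-filling functions. If $f:X\to Y$ is a definable surjection of nonempty sets, then $\dim(Y)\leq\dim(X)$. In particular, definable bijections preserve dimension.
\end{thm}

\begin{proof}
We may assume that $d=\dim(Y)$ is positive. Let $\rho$ be a coordinate projection such that $\rho[Y]\subseteq M^d$ has interior. By Theorem~\ref{cells} and Corollary~\ref{generic}(2), there is a cell $C\subseteq X$ such that $\rho[f[C]]$ has interior. Let $\pi$ be a coordinate projection mapping $C$ bijectively onto an open subset of $M^k$, so that $k\leq\dim(X)$. The map $\rho\circ f\circ(\pi|_C)^{-1}$ is not space-filling, so $d\leq k$.
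\end{proof}

\section{Cell Decomposition without Finite Choice}

Finally we recover Johnson's decomposition theorem \cite{J} by the same method. \textbf{In this section, as in \cite{J}, the topology is Hausdorff and DFC is not assumed.}

Following \cite{SW}, a \emph{correspondence} $f:X\rightrightarrows M^m$ is a definable assignment of a nonempty finite set $f(\overline{x})\subseteq M^m$ to each $\overline{x}\in X$. Two finite sets are \emph{$E$-close} if each point of either one is $E$-close to a point of the other. This defines continuity and regular points for correspondences. A \emph{multicell} is a nonempty definable set on which some coordinate projection is a covering map, of constant finite degree, onto an open set. These are the cells of \cite{J}.

\begin{thm}
For every correspondence $f:X\rightrightarrows M^m$, where $X\subseteq M^n$, there is a partition of $X$ into finitely many multicells such that the restriction of $f$ to each is continuous.
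\end{thm}

\begin{proof}
First, Lemma~\ref{pigeon}(2) holds for a correspondence $g$ on $Y$. Indeed, let $N$ bound the sizes of the values of $g$, and apply the lemma to the identity map on
\[
\{(y,\overline{u}_1,\dots,\overline{u}_N): y\in Y,\ g(y)=\{\overline{u}_1,\dots,\overline{u}_N\}\}.
\]
The projection of this set to $Y$ is finite-to-one, so it takes the resulting infinite subset to a set $Z$ as required. The proofs of Lemma~\ref{line} and Proposition~\ref{split} now apply word for word to correspondences.

We use induction on $n$, the case $n=0$ being trivial. By Proposition~\ref{split} and $(*)$, we may assume that some $\pi=\pi_k$ is exactly $r$-to-one from $X$ onto $\pi[X]$. Apply the induction hypothesis to the correspondence on $\pi[X]$ given by
\[
F(w)=\{(\overline{x},\overline{u}) : \overline{x}\in X,\ \pi(\overline{x})=w,\ \overline{u}\in f(\overline{x})\}.
\]
Let $C$ be one of the resulting multicells, and put $C^*=X\cap\pi^{-1}[C]$. A composite of two coverings of constant finite degree is again such a covering. So it suffices to show that $\pi:C^*\to C$ is a covering and that $f$ is continuous on $C^*$.

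Fix $w\in C$, and choose disjoint open neighborhoods $O_1,\dots,O_r$ of its $r$ preimages in $X$. By continuity of $F$, there is an open neighborhood $V$ of $w$ in $C$ such that every $v\in V$ has a preimage in each $O_i$. It then has exactly one, say $s_i(v)$, and no preimages outside the $O_i$.

Let $v\in V$, and let $E$ be small enough that $E[s_i(v)]\subseteq O_i$ for all $i$. If $v'\in V$ and $F(v')$ is $E$-close to $F(v)$, then the disjointness of the $O_i$ forces $s_i(v')$ to be $E$-close to $s_i(v)$, and $f(s_i(v'))$ to be $E$-close to $f(s_i(v))$. Thus $s_i$ and $f\circ s_i$ are continuous on $V$. The sets $s_i[V]=C^*\cap\pi^{-1}[V]\cap O_i$ are open in $C^*$, the map $\pi$ takes each homeomorphically onto $V$, and $f$ is continuous on each, as required.
\end{proof}

\end{document}
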